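\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.2cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\A}{\mathbb A}
\newcommand{\HH}{\mathbb H}
\newcommand{\cE}{\mathcal E}
\newcommand{\cW}{\mathcal W}
\newcommand{\cO}{\mathcal O}
\newcommand{\cD}{\mathcal D}
\newcommand{\cN}{\mathcal N}
\newcommand{\dd}{\mathsf d_\delta}
\newcommand{\Om}{\overline\Omega}
\newcommand{\hm}{{\rm hom}}
\DeclareMathOperator{\cof}{cof}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sym}{sym}
\DeclareMathOperator{\skw}{skew}
\DeclareMathOperator{\dv}{div}

\begin{document}

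\title[Finite-strain growth of plant tissues]{Homogenization of finite-strain growth of plant tissues\\ up to the loss of stability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Plant tissues grow because their cell walls yield to turgor pressure, and one would like to compute the rheology of a tissue from that of its walls. We do this rigorously for fully nonlinear morphoelasticity. The model describes a free organ made of periodically arranged cells, with a frame-indifferent energy, turgor acting on the deformed walls, and a growth law, such as Lockhart's, imposed at every point of the wall. No convexity, linearisation, regularisation or truncation is used. We derive a two-scale model for the bulk and nonlinear half-space problems for the cells at the surface. We prove that the cell-scale solutions are stable and have bounded rates, uniformly in the cell size $\delta$, on exactly those time intervals on which the solutions of the limit problems have these properties. Such intervals always exist. On each of them the deformation gradient and the growth tensor converge with error $O(\delta^{1/2})$ in $L^2$, uniformly away from the surface, and to the boundary layers near it.
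\end{abstract}

\maketitle

\section{Introduction}

The shape of a plant organ is produced by processes that take place inside its cell walls. Turgor pressure stretches the walls, and they expand irreversibly where the stress or strain exceeds a threshold \cite{Lockhart,Smithers}. Continuum models express this through the decomposition of the deformation gradient into an elastic part and a growth tensor \cite{Goriely,Rodriguez}. Since an organ contains very many cells, it is usually modelled with a constitutive law postulated directly for the tissue. It is natural to ask which tissue law follows from a given wall law, and for how long it remains valid.

Boudaoud, Kiss and Ptashnyk \cite{BKP} posed the first question and gave a derivation by periodic homogenization. They start from nonlinear morphoelasticity and then simplify it. The stress is linearised in the elastic strain, the pressure acts on the grown rather than the deformed surface, and growth is driven by a truncated function of cell averages. Their convergence theorem also assumes a bound, uniform in the cell size, on the cell averages of the squared displacement gradient. Other homogenization results for plant biomechanics, such as \cite{PP,Pt}, likewise use linear elasticity.

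For the nonlinear model even existence is recent. It was proved for a regularised system in \cite{DNS}. Without regularisation, Abels, Blawid and Dolzmann \cite{ABD} proved local well-posedness for a smooth growth law coupled to a nutrient, in H\"older classes for a fixed body; see \cite{Neff} for a related result in viscoplasticity. Homogenization with a multiplicative decomposition has been carried out for static energies containing the gradient of the inelastic strain \cite{DGP}. In nonlinear elasticity without growth, buckling can invalidate the one-cell formula \cite{Muller}. Geymonat, M\"uller and Triantafyllidis \cite{GMT} identified the microscopic and macroscopic stability conditions, which are widely used to predict the failure of cellular solids \cite{MLPT}. Neukamm and Sch\"affner \cite{NS1,NS2} justified the one-cell formula, with error estimates and Lipschitz bounds, for small loads.

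Here we answer both questions for the nonlinear model itself, with a pointwise growth law in the wall, in a bounded domain with a traction-free surface. The limit consists of a two-scale problem for the bulk and a family of half-space problems for the surface. Call a solution $K$-regular if its rates are bounded by $K$, it stays at distance $1/K$ from degenerate states, and its second variation is coercive with constant $1/K$. Our main result, Theorem~\ref{th:main}, has three parts.
\begin{itemize}
\item The cell-scale solutions are $K$-regular on $[0,T]$ for some $K$ and all small cell sizes $\delta$ \emph{if and only if} the limit problems have solutions on $[0,T]$ that are $K'$-regular for some $K'$.
\item This is the case for some $T>0$.
\item On every such interval the deformation gradient, the growth tensor and their rates converge, with error $O(\delta^{1/2})$ in $L^2$ and with a pointwise error bound.
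\end{itemize}
No smallness of the pressure, the strain or the growth is required on these intervals. As far as we know, this is the first homogenization theorem for unregularised finite-strain growth. The equivalence appears to be new even for purely elastic cellular solids.

A nonconvex energy requires pointwise control of the strain, and the main obstacle is that the two-scale approximation has an error of order one in the cells at the surface. We differentiate the equilibrium equations in time, as in the incremental methods of elasticity \cite[Ch.~6]{Ciarlet}, and measure the error in a Morrey-type norm in which a layer of width $\delta$ is harmless. This needs only a large-scale H\"older estimate, which we prove by the compactness method of Avellaneda and Lin \cite{AL}. We then show that, while the macroscopic problem is stable, stability of the tissue can be tested on blocks of a bounded number of cells. Splittings of a test function into a smooth and a localised part, as used in this step, also occur in the stability analysis of crystal defects \cite{EOS}.

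Section~\ref{sec:micro} introduces the microscopic model and proves its well-posedness. In section~\ref{sec:macro} we obtain the limit problems formally, analyse them, and prove the main theorem. A conclusion and an appendix with the standard results that we quote complete the article.

\section{Derivation of microscopic model for growth at finite strain}\label{sec:micro}

Let $\Omega\subset\R^d$, $d\ge2$, be a bounded smooth domain, the reference configuration of the organ. For a displacement $u$ we write $F=I+\nabla u=F_{\rm e}F_{\rm g}$, where $F_{\rm g}$ is the growth tensor. The energy of the wall per unit reference volume is
\[
\det F_{\rm g}\;W(x,y,FF_{\rm g}^{-1},q).
\]
Here $y$ is the position within a cell, and $q$ stands for further local variables, such as a stiffness or a fibre direction, which may evolve in response to stress. The tensorial form of Lockhart's law is
\begin{equation}\label{lockhart}
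\partial_tF_{\rm g}=\eta_{\rm g}\,[\Sigma-\tau_{\rm g}]_+F_{\rm g},
\qquad \Sigma=\tfrac12(F_{\rm e}^TF_{\rm e}-I)\quad\text{or}\quad
\Sigma=\sym(F_{\rm e}^T\partial_{F_{\rm e}}W),
\end{equation}
with extensibility $\eta_{\rm g}$ and symmetric yield threshold $\tau_{\rm g}$. The positive part $[\,\cdot\,]_+$ is the projection onto the cone of positive semidefinite matrices. It is Lipschitz continuous but not differentiable.

We collect the internal variables in $z=(F_{\rm g},q)$ and call $U=(F,z)$ the state. We allow a general energy $\cW(x,y,U)$ and a general law $\partial_tz=G(t,x,y,U)$.

\subsection{Formulation of the microscopic model}

Let $\Xi$ be a lattice, and let $Y\ni0$ be a closed convex polytope of volume one whose translates by $\Xi$ tile $\R^d$, for instance a hexagon. The cell interior $Y_c$ is a smooth domain compactly contained in the interior of $Y$, and the wall $Y_w=Y\setminus Y_c$ is connected. Periodic means $\Xi$-periodic, and $\langle f\rangle=\int_Yf\,dy$. For $0<\delta\le1$ put
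\[
Y^\delta_\xi=\delta(\xi+Y),\qquad \Xi_\delta=\{\xi\in\Xi:Y^\delta_\xi\subset\Omega\},\qquad
\Omega^\delta=\Omega\setminus\bigcup_{\xi\in\Xi_\delta}\delta(\xi+\overline Y_c).
\]
We call the removed sets holes. Incomplete cells at the surface are filled with wall material. The pressure in the hole with index $\xi$ is $P_\xi(t)=P(t,\delta\xi)$.

\begin{assumption}\label{ass}
Let $\mathcal Z\subset\R^m$ be open, $\cO=\{F:\det F>0\}\times\mathcal Z$, and $U_0=(I,z_0)\in\cO$.
\begin{itemize}
\item $\cW$ is smooth on $\Om\times\R^d\times\cO$, periodic in $y$, and unchanged under $F\mapsto RF$ for $R\in SO(d)$.
\item $\partial_F\cW(x,y,U_0)=0$, and $\partial^2_F\cW(x,y,U_0)H:H\ge\alpha|\sym H|^2$ for some $\alpha>0$ and all matrices $H$.
\item $G$ is locally Lipschitz on $[0,\infty)\times\Om\times\R^d\times\cO$ and periodic in $y$.
\item $P$ is smooth on $[0,\infty)\times\Om$, and $P(0,\cdot)=0$.
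\end{itemize}
\end{assumption}

Thus the tissue starts from a relaxed state and is then inflated. With $\cW$ and $G$ evaluated at $y=x/\delta$, and $N$ the outer normal of $\Omega^\delta$, the microscopic problem is
\begin{equation}\label{micro}
\begin{aligned}
\dv\partial_F\cW&=0,\qquad \partial_tz=G,\qquad U(0)=U_0&&\text{in }\Omega^\delta,\\
\partial_F\cW\,N&=-P_\xi\,(\cof F)N&&\text{on }\delta(\xi+\partial Y_c),\ \xi\in\Xi_\delta,\\
\partial_F\cW\,N&=0&&\text{on }\partial\Omega.
\end{aligned}
\end{equation}

It is convenient to define all fields in the holes too. Let $\cE\varphi$ be the function that equals $\varphi$ in the wall and is harmonic in each hole. By the Dirichlet principle and Poincar\'e's inequality on $Y_w$,
\begin{equation}\label{ext}
\|\nabla\cE\varphi\|_{L^2(Y^\delta_\xi)}\le C\|\nabla\varphi\|_{L^2(Y_\xi^\delta\cap\Omega^\delta)},\qquad \xi\in\Xi_\delta .
\end{equation}
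We always take $u=\cE u$, and set $z=z_0$ and $G=0$ in the holes. As in \cite{BKP}, rigid motions are removed by the normalisation
\begin{equation}\label{gauge}
\int_\Omega u\,dx=0,\qquad \Lambda u:=\skw\int_\Omega\nabla u\,dx=0 .
\end{equation}
The matrix $\Lambda u$ depends only on the trace of $u$ on $\partial\Omega$.

Put $S^\delta=\partial_F\cW(x,x/\delta,U)$ in the wall and $S^\delta=-P_\xi\cof F$ in the hole $\xi$, and define
\[
\A^\delta=\partial_FS^\delta,\qquad b^\delta=\partial_tS^\delta+\partial_zS^\delta\,G,\qquad
B^\delta(v,\varphi)=\int_\Omega\A^\delta\nabla v:\nabla\varphi\,dx+\Lambda v:\Lambda\varphi .
\]
Here $\partial_tS^\delta$ is taken at fixed $U$. The tensor $\A^\delta$ is symmetric, since $\cof$ is the derivative of $\det$. For a Lipschitz map with gradient $F$ and for $v\in H^1$, Piola's identity and its derivative read
\begin{equation}\label{piola}
\dv\cof F=0,\qquad \dv\big(D\!\cof(F)[\nabla v]\big)=0 .
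\end{equation}
By the first identity, the equilibrium equations in \eqref{micro} are equivalent to
\begin{equation}\label{weak}
\int_\Omega S^\delta:\nabla\varphi\,dx=0\qquad\text{for all }\varphi\in H^1(\Omega)^d .
\end{equation}
By both identities, $B^\delta(v,\varphi)$ and $\int_\Omega b^\delta:\nabla\varphi$ depend only on the restrictions of $v$ and $\varphi$ to the wall. Differentiating \eqref{gauge} and \eqref{weak} in time shows that $v=\partial_tu$ solves the \emph{rate problem}
\begin{equation}\label{rate}
B^\delta(v,\varphi)=-\int_\Omega b^\delta:\nabla\varphi\,dx\quad\text{for all }\varphi\in H^1(\Omega)^d,\qquad v=\cE v,\quad\int_\Omega v\,dx=0 .
\end{equation}

\subsection{Well-posedness of microscopic model}

A function is piecewise $C^{1/2}$ if it is $C^{1/2}$ in the wall and in each hole. We write $[f]$ for the largest of the corresponding seminorms, and
\[
\|f\|_\delta=\sup|f|+\delta^{1/2}[f],\qquad m_R(f;x)^2=R^{-d}\int_{\Omega\cap B_R(x)}|f|^2 .
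\]
Constants may always depend on the data and on a finite time horizon $T$, but not on $\delta$.

\begin{definition}\label{def:micro}
A solution on $[0,T]$ is a function $U^\delta=(I+\nabla u^\delta,z^\delta)$, with values in $\cO$ in the wall, that satisfies \eqref{micro} and \eqref{gauge}, is bounded in $\|\cdot\|_\delta$, and is $C^1$ in time for the supremum norm. It is \emph{$K$-regular} if at every time
\begin{enumerate}
\item[(R1)] $|\partial_tU^\delta|\le K$ in $\Omega$;
\item[(R2)] $\dist(U^\delta,\partial\cO)\ge1/K$ in the wall;
\item[(R3)] $B^\delta(\varphi,\varphi)\ge K^{-1}\|\nabla\varphi\|^2_{L^2(\Omega^\delta)}$ for all $\varphi\in H^1(\Omega)^d$.
\end{enumerate}
It is \emph{regular} if it is $K$-regular for some $K$.
\end{definition}

Condition (R3) expresses positivity of the second variation of the total energy, with rotations fixed by \eqref{gauge}. It suffices to test it with $\varphi=\cE\varphi$. Hence, by \eqref{ext}, the best constant in (R3) depends continuously on $t$ and on $U^\delta$ in the supremum norm, uniformly in $\delta$.

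\begin{lemma}\label{lem:schauder}
Let $U=(I+\nabla u,z)$, with $u=\cE u$, be piecewise $C^{1/2}$ and satisfy $|U|\le K$, {\rm(R2)} and {\rm(R3)}. Then \eqref{rate} has a unique solution, and
\begin{align}
\|\nabla v\|_\delta&\le C(K,\|U\|_\delta)\,\big(1+\sup\nolimits_xm_\delta(\nabla v;x)\big),\label{sch1}\\
\|\nabla v\|_\delta&\le C(K)\,(1+\|U\|_\delta)\,(1+\sup|\nabla v|).\label{sch2}
\end{align}
\end{lemma}

\begin{proof}
Existence and uniqueness follow from the Lax--Milgram theorem. Consider a ball of radius $r\delta$, where $r\le r_0$ and $r_0=r_0(K)$ is small. It meets at most one hole or $\partial\Omega$, and not both. Let $\varphi$ be supported in this ball.

If the ball meets the hole $\xi$, we add to \eqref{rate} the identity
\[
\int\big(P_\xi D\!\cof(F)[\nabla v]+\partial_tP_\xi\cof F\big):\nabla\varphi\,dx=0,
\]
which follows from \eqref{piola}. The contribution of the hole cancels. What remains is a conormal problem in the wall with coefficients $\A^\delta+P_\xi D\!\cof(F)$ and $b^\delta+\partial_tP_\xi\cof F$, and its quadratic form is still $B^\delta(\varphi,\varphi)$.

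If the ball meets $\partial\Omega$, the term $\Lambda v:\Lambda\varphi=\int_\Omega\Lambda v:\nabla\varphi$ is a constant flux. Also $|\Lambda\varphi|^2\le C(r\delta)^d\|\nabla\varphi\|_{L^2}^2$, so the local form is coercive with constant $1/(2K)$. For all other balls $\Lambda\varphi=0$.

The Schauder estimate \eqref{schauder}, with $r=r_0$, now gives \eqref{sch1} in the wall. Next take $r=r_0(1+\|U\|_\delta)^{-2}$. After dilating the ball to unit size, the coefficients have $C^{1/2}$-norms at most $C(K)$. Hence $\delta^{1/2}[\nabla v]\le C(K)r^{-1/2}(1+\sup|\nabla v|)$ in the wall, which is \eqref{sch2}. Schauder's estimate for the Dirichlet Laplacian extends both bounds to the holes.
\end{proof}

\begin{theorem}\label{th:micro}
For each $\delta$ there is a unique solution on a maximal interval $[0,T_\delta)$, $T_\delta>0$, that is regular on compact subintervals. If it is $K$-regular on $[0,T']\subset[0,T]$, then on this interval
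\begin{equation}\label{holder}
\|U^\delta\|_\delta+\|\partial_tU^\delta\|_\delta\le C(K,T).
\end{equation}
If $T_\delta<\infty$, there is no $K$ for which it is $K$-regular on all of $[0,T_\delta)$.
\end{theorem}

\begin{proof}
\emph{Step 1: the initial state.} At $t=0$ we have $\A^\delta=0$ in the holes and $\A^\delta H:H\ge\alpha|\sym H|^2$ in the wall. Extend $\varphi$ into each hole as in \eqref{osy}; this does not change $\Lambda\varphi$. Korn's inequality on $\Omega$ then gives (R3) with a constant independent of $\delta$.

\emph{Step 2: local existence.} We solve $\partial_tU=\mathcal V(t,U):=(\nabla v,G)$, where $v$ is given by \eqref{rate}. Consider a small $\|\cdot\|_\delta$-ball around a state as in Lemma~\ref{lem:schauder}, and a short time interval. There (R2) and (R3) hold with $2K$, and $\mathcal V$ is bounded in $\|\cdot\|_\delta$ by \eqref{sch1} and the Lipschitz continuity of $G$. For two states $U$ and $U'$,
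\[
B^\delta_U(v-v',\varphi)=-\int_\Omega\big((\A^\delta(U)-\A^\delta(U'))\nabla v'+b^\delta(U)-b^\delta(U')\big):\nabla\varphi\,dx,
\]
and similarly for two times. As $\nabla v'$ is bounded, $\mathcal V$ is Lipschitz for the $L^2$-norm. Lemma~\ref{lem:picard} gives a local solution, which is $C^1$ for the supremum norm by interpolation. Every regular solution solves this differential equation, so the $L^2$-estimate and Gronwall's inequality give uniqueness.

\emph{Step 3: equilibrium.} By \eqref{rate}, the functional $\varphi\mapsto\int_\Omega S^\delta:\nabla\varphi+\Lambda u:\Lambda\varphi$ is constant in time, so it vanishes. It remains to show that $\Lambda u=0$. For a skew matrix $Q$, frame indifference and $(\cof F)F^T=(\det F)I$ give
\begin{equation}\label{frame}
S^\delta:QF=0,\qquad \A^\delta QF:QF=-S^\delta:Q^2F .
\end{equation}
Let $M=\sym\int_\Omega F$. The map $\mathcal LQ=\skw(QM)$ is a symmetric operator on skew matrices. Test the functional with $\varphi_Q=Q(x+u)$. Since $\Lambda u:(Q\Lambda u)=0$, we obtain $\mathcal L\Lambda u=0$.

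At a time when $\Lambda u=0$, equation \eqref{weak} holds, and \eqref{frame} yields $B^\delta(\varphi_Q,\varphi_Q)=|\mathcal LQ|^2$. By (R3), $\mathcal L$ is invertible at that time, and hence at nearby times. The set of times with $\Lambda u=0$ is therefore open and closed.

\emph{Step 4: continuation.} For a $K$-regular solution, (R1) bounds $\sup|U^\delta|$, and \eqref{sch2} gives $\|\partial_tU^\delta\|_\delta\le C(K,T)(1+\|U^\delta\|_\delta)$. Gronwall's inequality proves \eqref{holder}. For fixed $\delta$, the existence time in Step~2 depends only on these bounds. This proves the last assertion.
\end{proof}

\section{Derivation of macroscopic equations}\label{sec:macro}

\subsection{Formal asymptotic expansion}

In the bulk we make the ansatz $u^\delta\approx u(t,x)+\delta u_1(t,x,x/\delta)$ and $z^\delta\approx z(t,x,x/\delta)$. The functions $u_1$ and $z$ are periodic in $y$, and $u_1$ is harmonic in $Y_c$ with $\langle u_1\rangle=0$. Put
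\[
U=(F,z),\qquad F=I+\nabla u+\nabla_yu_1,\qquad
S=\begin{cases}\partial_F\cW(x,y,U),&y\in Y_w,\\-P(t,x)\cof F,&y\in Y_c,\end{cases}
\]
with $G=0$ in $Y_c$ as before. Collecting powers of $\delta$ in \eqref{weak} gives the \emph{two-scale problem}
\begin{equation}\label{macro}
\begin{aligned}
&\dv_yS=0,\qquad\partial_tz=G(t,x,y,U),\qquad U(0)=U_0&&\text{for }x\in\Om,\ y\in\R^d,\\
&\dv_x\langle S\rangle=0\ \text{ in }\Omega,\qquad\langle S\rangle N=0\ \text{ on }\partial\Omega,
\end{aligned}
\end{equation}
where $u$ satisfies \eqref{gauge} and the divergence equations are understood weakly.

Let $\A=\partial_FS$ and $b=\partial_tS+\partial_zS\,G$. The microscopic stability condition of \cite{GMT} takes the form
\begin{equation}\label{S1}
\int_{\R^d}\A(t,x,y)\nabla\varphi:\nabla\varphi\,dy\ge\frac1K\int_{Y_w+\Xi}|\nabla\varphi|^2dy
\quad\text{for all }\varphi\in C_c^\infty(\R^d)^d,\ x\in\Om .
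\end{equation}
Applying it to periodic functions multiplied by large cut-offs gives coercivity on periodic functions. Hence the `unit cell' problems
\begin{equation}\label{cell}
\dv_y\big(\A(H+\nabla_y\chi H)\big)=0,\qquad \dv_y(\A\nabla_y\chi_0+b)=0
\end{equation}
have unique periodic solutions $\chi H$ and $\chi_0$ with mean zero that are harmonic in $Y_c$. We define
\[
\A_\hm H=\langle\A(H+\nabla_y\chi H)\rangle,\qquad b_\hm=\langle\A\nabla_y\chi_0+b\rangle .
\]
Differentiating \eqref{macro} in time gives $\partial_tu_1=\chi\nabla\partial_tu+\chi_0$, and with it the rheological law of the tissue:
\begin{equation}\label{law}
\partial_t\langle S\rangle=\A_\hm\nabla\partial_tu+b_\hm,\qquad
b_\hm:H=\big\langle b:(H+\nabla_y\chi H)\big\rangle .
\end{equation}
Wall growth thus acts on the tissue through an average weighted by the current strain concentration. The macroscopic stability condition is
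\begin{equation}\label{S2}
\int_\Omega\A_\hm\nabla\varphi:\nabla\varphi\,dx+|\Lambda\varphi|^2\ge\frac1K\|\nabla\varphi\|_{L^2(\Omega)}^2\qquad\text{for all }\varphi\in H^1(\Omega)^d .
\end{equation}
For later use, note that \eqref{ext} implies, for every periodic $\psi$,
\begin{equation}\label{mean}
|H|^2=|\langle H+\nabla\cE\psi\rangle|^2\le C\int_{Y_w}|H+\nabla\psi|^2dy .
\end{equation}

The ansatz does not satisfy the boundary condition at the scale of a cell, so the surface needs its own limit problem. Let $\delta_n\to0$ and $\xi_n\in\Xi$ be such that $\dist(\delta_n\xi_n,\partial\Omega)/\delta_n$ is bounded. Along a subsequence, $\delta_n\xi_n\to x_0\in\partial\Omega$, the sets $\delta_n^{-1}\Omega-\xi_n$ converge locally in $C^1$ to a half-space $\HH$, and the sets $\Xi_{\delta_n}-\xi_n$ eventually agree on each bounded set with some $\Xi_\HH\subset\Xi$. We call $(x_0,\HH,\Xi_\HH)$ a \emph{boundary configuration}. Its holes are $\xi+Y_c$ for $\xi\in\Xi_\HH$, and the rest of $\HH$ is its wall $\HH^w$.

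Let $S^\HH=\partial_F\cW(x_0,y,\cdot)$ in $\HH^w$ and $S^\HH=-P(t,x_0)\cof F$ in the holes, and define $\A^\HH$ and $b^\HH$ as before. The \emph{boundary-layer problem} for $U^\HH=(I+\nabla u^\HH,z^\HH)$, with $u^\HH=\cE u^\HH$, is
\begin{equation}\label{layer}
\begin{gathered}
\dv_yS^\HH=0\ \text{ in }\HH,\qquad S^\HH N=0\ \text{ on }\partial\HH,\qquad
\partial_tz^\HH=G(t,x_0,y,U^\HH),\qquad U^\HH(0)=U_0,\\
|\partial_tU^\HH(t,y)-\partial_tU(t,x_0,y)|\le C(1+\dist(y,\partial\HH))^{-\gamma}\quad\text{for some }C,\gamma>0 .
\end{gathered}
\end{equation}
Its stability condition is
\begin{equation}\label{S3}
\int_\HH\A^\HH\nabla\varphi:\nabla\varphi\,dy\ge\frac1K\int_{\HH^w}|\nabla\varphi|^2dy\qquad\text{for all }\varphi\in C_c^\infty(\R^d)^d .
\end{equation}

\subsection{Well-posedness of the limit problems}

For functions of $(x,y)$ that are periodic in $y$, put
\[
\|f\|_X=\sup_x\|f(x,\cdot)\|_{C^{1/2}_{\rm pw}}+[f]_x,\qquad
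[f]_x=\sup_{x\ne x'}\frac{\|f(x,\cdot)-f(x',\cdot)\|_{L^2(Y)}}{|x-x'|^{1/2}},
\]
where $C^{1/2}_{\rm pw}$ is the piecewise H\"older norm. By interpolation, bounded sets of $X$ are equicontinuous in $(x,y)$, separately in the wall and in the holes. Composition with a Lipschitz function preserves both parts of this norm.

\begin{definition}\label{def:limit}
A solution of \eqref{macro} on $[0,T]$ is bounded in $X$ and $C^1$ in time for the supremum norm. It is $K$-regular if (R1), (R2), \eqref{S1} and \eqref{S2} hold at all times. A solution of \eqref{layer} is piecewise continuous and $C^1$ in time, locally uniformly in $y$. It is $K$-regular if (R1), (R2) and \eqref{S3} hold at all times.
\end{definition}

\begin{theorem}\label{th:macro}
Problem \eqref{macro} has a unique solution on a maximal interval $[0,T_\hm)$, $T_\hm>0$, that is regular on compact subintervals. On such subintervals $U$ and $\partial_tU$ are bounded in $X$. If $T_\hm<\infty$, there is no $K$ for which the solution is $K$-regular on all of $[0,T_\hm)$.
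\end{theorem}

\begin{proof}
We follow the proof of Theorem~\ref{th:micro}, with the norms of $X$ and $L^2(\Omega\times Y)$. At $t=0$, \eqref{osy} and Korn's inequality give \eqref{S1}. They also give $\A_\hm H:H\ge c|\sym H|^2$, and hence \eqref{S2}. Both conditions are open for the supremum norm.

The vector field is $\mathcal V=(\nabla v+\nabla_yv_1,G)$. Here $v_1=\chi\nabla v+\chi_0$, and $v$ solves \eqref{rate} with $\A_\hm$ and $b_\hm$ in place of $\A^\delta$ and $b^\delta$, without the constraint $v=\cE v$. The proof of \eqref{sch1}, applied to \eqref{cell}, bounds $\nabla_y\chi$ and $\nabla_y\chi_0$ in $C^{1/2}_{\rm pw}$. Subtracting the cell problems at $x$ and $x'$ then gives
\begin{equation}\label{xreg}
[\nabla_y\chi]_x+[\nabla_y\chi_0]_x+[\A_\hm]_x+[b_\hm]_x\le C(1+[U]_x),
\end{equation}
where $C$ depends only on $K$ and $\sup_x\|U(x,\cdot)\|_{C^{1/2}_{\rm pw}}$. Estimate \eqref{schauder} on $\Omega$ bounds $\nabla v$ in $C^{1/2}(\Om)$. Thus $\mathcal V$ is bounded in $X$.

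The pair $(v,v_1)$ solves a variational problem with quadratic form
\[
\int_\Omega\big\langle\A(\nabla\varphi+\nabla_y\varphi_1):(\nabla\varphi+\nabla_y\varphi_1)\big\rangle dx+|\Lambda\varphi|^2 .
\]
By \eqref{cell}, this form equals the left side of \eqref{S2} plus $\int_\Omega\langle\A\nabla_y\psi:\nabla_y\psi\rangle$, where $\psi=\varphi_1-\chi\nabla\varphi$. It is therefore coercive, and $\mathcal V$ is Lipschitz in $L^2(\Omega\times Y)$. This gives local existence and uniqueness. Step~3 of the earlier proof applies with the test pair $(Q(x+u),Qu_1)$.

Finally, let the solution be $K$-regular. For fixed $x$, the function $y\mapsto\nabla v(x)y+v_1(x,y)$ solves the rate equation in $\R^d$, and its gradient is bounded by $K$. The proof of \eqref{sch2} and Gronwall's inequality therefore bound $\sup_x\|U(t,x,\cdot)\|_{C^{1/2}_{\rm pw}}$. Now \eqref{xreg} holds with a fixed constant. Since $|\nabla v|\le K$, the dilation argument for \eqref{sch2}, applied on $\Omega$, gives $[\nabla v]_x\le C(1+[U]_x)$. Hence $[\partial_tU]_x\le C(1+[U]_x)$. A second use of Gronwall's inequality bounds $U$ and $\partial_tU$ in $X$, and the continuation statement follows.
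\end{proof}

Until the end of section~\ref{sec:est} we fix $T<T_\hm$, and constants may depend on the two-scale solution on $[0,T]$. The family $\mathcal A=\{\A(t,x,\cdot):t\le T,\ x\in\Om\}$ is compact in $L^\infty(Y)$.

The next lemma is a large-scale H\"older estimate for coefficients that are close to $\mathcal A$ only in the mean. This allows for a boundary layer of amplitude one. We say that an open set $\cD$ is $\eta$-flat in $B_R(y_0)$ if it agrees in this ball with the subgraph, in some direction, of a $C^1$ function with slope at most $\eta$. The ball may lie inside $\cD$. Below, $m_R(f)^2=R^{-d}\int_{\cD\cap B_R(y_0)}|f|^2$.

\begin{lemma}\label{lem:decay}
For $M\ge1$ and $\mu\in(0,1)$ there are $\vartheta\in(0,1/12)$, $\eta>0$ and $C$ with the following property. Let $R\ge1/\eta$ and $y_0\in\overline\cD$, and let $\cD$ be $\eta$-flat in $B_R(y_0)$. Let $\cD^w$ be obtained from $\cD$ by removing holes $\xi+Y_c$ from some of the cells $\xi+Y\subset\overline\cD$. Let $\tilde\A$ be symmetric, with $|\tilde\A|\le M$ and $m_R(\tilde\A-\A_0)^2\le\eta$ for some $\A_0\in\mathcal A$. Suppose that $v$ is harmonic in the holes and that, for all $\varphi\in C^\infty_c(B_R(y_0))^d$,
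\[
\int_\cD\tilde\A\nabla\varphi:\nabla\varphi\ge\frac1M\int_{\cD^w}|\nabla\varphi|^2,\qquad
\int_\cD(\tilde\A\nabla v+\rho):\nabla\varphi=0 .
\]
Then
\begin{equation}\label{decay}
(\vartheta R)^\mu\,m_{\vartheta R}(\nabla v)^2\le\tfrac12R^\mu m_R(\nabla v)^2+CR^\mu m_R(\rho)^2 .
\end{equation}
\end{lemma}

\begin{proof}
Fix $\vartheta$, and suppose that the assertion fails for $\eta=1/C=1/n$, for every $n$. Rescale the ball to $B_1$, so that the period is $\varepsilon_n\le1/n$. Normalise $m_1(\nabla v_n)=1$. Then $\rho_n\to0$ in $L^2$, and $m_\vartheta(\nabla v_n)^2>\frac12\vartheta^{-\mu}$.

We pass to a subsequence. By compactness of $\mathcal A$ we may take $\A_0$ independent of $n$; let $\chi$ and $\A_{0,\hm}$ be its corrector and homogenized tensor. The sets $\cD_n$ converge in $B_1$ to a half-space or to the whole space, which we call $\cD_\infty$. We may assume that $1_{\cD_n}\nabla v_n\rightharpoonup1_{\cD_\infty}\nabla v$ and $1_{\cD_n}\tilde\A_n\nabla v_n\rightharpoonup p$ in $L^2(B_1)$. After subtracting constants and straightening $\partial\cD_n$ by shears tending to the identity, we also have $v_n\to v$ in $L^2$ on $B_{1/2}\cap\cD_\infty$.

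For a matrix $H$, let $g_n$ be the rescaled field $H+\nabla\chi H$, and write $\A_{0,n}$ for the rescaled $\A_0$. The field $g_n$ is a bounded gradient and tends weakly to $H$. The field $\A_{0,n}g_n$ is divergence free and tends weakly to $\A_{0,\hm}H$. Moreover $(\tilde\A_n-\A_{0,n})g_n\to0$ in $L^2$. Apply the div--curl lemma, inside $\cD_\infty$, to both sides of
\[
\tilde\A_n\nabla v_n:g_n=\nabla v_n:\tilde\A_ng_n .
\]
This gives $p=\A_{0,\hm}\nabla v$ in $\cD_\infty$. Hence $\int_{\cD_\infty}\A_{0,\hm}\nabla v:\nabla\varphi=0$ for $\varphi\in C^\infty_c(B_1)^d$.

Next insert $\varphi+\varepsilon_n\chi_n\nabla\varphi$ in the coercivity assumption, where $\chi_n$ is $\chi$ evaluated at the fast variable. Letting $n\to\infty$ and using \eqref{mean}, we find
\[
\int_{\cD_\infty}\A_{0,\hm}\nabla\varphi:\nabla\varphi\ge\frac cM\int_{\cD_\infty}|\nabla\varphi|^2 .
\]
By \eqref{schauder}, $|\nabla v|\le C_0$ in $\cD_\infty\cap B_{1/2}$, with $C_0$ independent of $\vartheta$.

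Let $\zeta$ be a cut-off that equals $1$ on $B_{2\vartheta}$, is supported in $B_{3\vartheta}$, and satisfies $|\nabla\zeta|\le C/\vartheta$. Put $\tilde v_n=v_n-v(0)$. By the symmetry of $\tilde\A_n$ and the equation,
\[
\int_{\cD_n}\tilde\A_n\nabla(\zeta\tilde v_n):\nabla(\zeta\tilde v_n)
=\int_{\cD_n}\tilde\A_n(\tilde v_n\otimes\nabla\zeta):(\tilde v_n\otimes\nabla\zeta)-\int_{\cD_n}\rho_n:\nabla(\zeta^2\tilde v_n).
\]
The right side is at most $CC_0^2\vartheta^d+o(1)$. Coercivity controls $\nabla v_n$ in the wall within $B_{2\vartheta}$, and \eqref{ext} then controls it in the holes within $B_\vartheta$. Thus $\limsup m_\vartheta(\nabla v_n)^2\le C_1$, with $C_1$ independent of $\vartheta$. This is a contradiction if $\vartheta$ was chosen with $\vartheta^{-\mu}>2C_1$.
\end{proof}

\begin{lemma}\label{lem:unique}
For each boundary configuration, \eqref{layer} has at most one regular solution on any interval $[0,T']\subset[0,T]$.

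Moreover, fix $t\le T$ and let $\hat U$ be a bounded state on $\HH$ that satisfies {\rm(R2)} and \eqref{S3}. Suppose that $\hat U-U(t,x_0,\cdot)$ decays like a negative power of $1+\dist(y,\partial\HH)$. Then the rate equation
\[
\int_\HH(\A^\HH(\hat U)\nabla v+b^\HH(\hat U)):\nabla\varphi=0\quad\text{for all }\varphi\in C_c^\infty(\R^d)^d,\qquad v=\cE v,
\]
has, up to constants, at most one solution for which $\nabla v-\partial_tF(t,x_0,\cdot)$ decays in the same sense.
\end{lemma}

\begin{proof}
We may assume that all decay exponents equal some $\gamma<1/2$. Fix $y_0\in\partial\HH$. Any $f$ with this decay satisfies $m_R(f)^2\le CR^{-2\gamma}$ for $R\ge1$, so
\[
\cN(f)^2=\sup_{R\ge L}R^\gamma m_R(f)^2
\]
is finite. In particular $m_R(\A^\HH(\hat U)-\A(t,x_0,\cdot))^2\le CR^{-2\gamma}$. Hence, for $L$ large, Lemma~\ref{lem:decay} applies with $\mu=\gamma$ at all scales $R\ge L$.

Suppose that $v=\cE v$ solves the equation with $b^\HH$ replaced by $\rho$, and that $\nabla v$ and $\rho$ decay. Taking the supremum over $R\ge L/\vartheta$ in \eqref{decay} gives $\cN(\nabla v)\le C\cN(\rho)$. With $\rho=0$ this proves the second assertion.

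For two regular solutions $U^1$ and $U^2$, the function $v=\partial_t(u^1-u^2)$ solves such an equation with $\hat U=U^1$ and $|\rho|\le C|U^1-U^2|$. The constants are uniform in time. Using also the equation for $z$, we get $\cN(\partial_t(U^1-U^2))\le C\cN(U^1-U^2)$. Gronwall's inequality gives $U^1=U^2$.
\end{proof}

\subsection{Estimates uniform in the cell size}\label{sec:est}

Put $x_\xi=\delta\xi$ for $\xi\in\Xi_\delta$. For the other cells that meet $\Om$, let $x_\xi$ be any point of $Y^\delta_\xi\cap\Om$. For a two-scale function $f$ define
\[
f_\delta(x)=f(x_\xi,x/\delta)\qquad\text{for }x\in Y^\delta_\xi\cap\Omega .
\]
We also write
\[
D^\delta=U^\delta-U_\delta,\qquad \dd(x)=\delta+\dist(x,\partial\Omega),\qquad\beta=\frac1{4(d+1)} .
\]

Fix $\theta\in C_c^\infty(\R^d)$ with $\sum_{\xi\in\Xi}\theta(\cdot-\xi)=1$, and put $\theta_\xi(x)=\theta(x/\delta-\xi)$. Let $\Xi'_\delta$ consist of those $\xi\in\Xi_\delta$ for which $\theta_\xi$ is supported in $\Omega$. Write $\xi'\sim\xi$ if the support of $\theta_{\xi'}$ meets $Y^\delta_\xi$. The following construction uses the classical flux corrector \cite{JKO}.

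\begin{lemma}\label{lem:glue}
Let $\psi_\xi\in H^1_{\rm per}$ be vector fields and $\sigma_\xi\in L^2_{\rm per}$ divergence-free matrix fields, all with mean zero and all vanishing for $\xi\notin\Xi_\delta'$. Then there are $w_1\in H^1_0(\Omega)^d$ and $\tau\in L^2(\Omega)^{d\times d}$ such that $\int_\Omega\tau:\nabla\varphi=0$ for all $\varphi\in H^1(\Omega)^d$, and
\begin{gather*}
\delta^{-d}\!\int_{Y_\xi^\delta}\!\big(|\nabla w_1-\nabla\psi_\xi(\tfrac x\delta)|^2+|\tau-\sigma_\xi(\tfrac x\delta)|^2\big)
\le C\sum_{\xi'\sim\xi}\big(\|\nabla\psi_{\xi'}-\nabla\psi_\xi\|_{L^2(Y)}^2+\|\sigma_{\xi'}-\sigma_\xi\|^2_{L^2(Y)}\big),\\
\|\nabla w_1\|_{L^2(\Omega)}^2+\delta^{-2}\|w_1\|^2_{L^2(\Omega)}\le C\delta^d\sum_\xi\|\nabla\psi_\xi\|^2_{L^2(Y)} .
\end{gather*}
\end{lemma}

\begin{proof}
Put $\Psi_{\xi,ijk}=\partial_k\Delta^{-1}\sigma_{\xi,ij}-\partial_j\Delta^{-1}\sigma_{\xi,ik}$. This field is skew in $(j,k)$, it satisfies $\sum_k\partial_k\Psi_{\xi,ijk}=\sigma_{\xi,ij}$, and the linear map $\sigma_\xi\mapsto\Psi_\xi$ is bounded on $L^2(Y)$. Define
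\[
w_1=\delta\sum_\xi\theta_\xi\psi_\xi(\cdot/\delta),\qquad
\tau_{ij}=\sum_k\partial_k\Big(\delta\sum_\xi\theta_\xi\Psi_{\xi,ijk}(\cdot/\delta)\Big).
\]
Then $\tau$ is divergence free and compactly supported in $\Omega$. Since $\sum\theta_{\xi'}=1$ and $\sum\nabla\theta_{\xi'}=0$, on $Y^\delta_\xi$ we have
\[
\nabla w_1-\nabla\psi_\xi=\sum_{\xi'\sim\xi}\theta_{\xi'}(\nabla\psi_{\xi'}-\nabla\psi_\xi)+\delta\sum_{\xi'\sim\xi}(\psi_{\xi'}-\psi_\xi)\otimes\nabla\theta_{\xi'},
\]
and likewise for $\tau-\sigma_\xi$. The estimates follow from Poincar\'e's inequality.
\end{proof}

\begin{proposition}\label{prop:error}
Let $U^\delta$ be a regular solution on $[0,T']\subset[0,T]$ that satisfies $|U^\delta|\le K$, {\rm(R2)} and {\rm(R3)}. There are $C=C(K)$ and $\delta_0=\delta_0(K)$ such that, for $\delta\le\delta_0$, $t\le T'$ and $x\in\Om$,
\begin{align}
\|u^\delta-u\|_{L^2(\Omega)}+\|D^\delta\|_{L^2(\Omega)}+\|\partial_tD^\delta\|_{L^2(\Omega)}&\le C\delta^{1/2},\label{L2}\\
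m_\delta(D^\delta;x)^2+m_\delta(\partial_tD^\delta;x)^2&\le C(\delta/\dd(x))^{1/2}.\label{local}
\end{align}
If {\rm(R1)} holds too, then
\begin{equation}\label{pointwise}
|D^\delta(t,x)|+|\partial_tD^\delta(t,x)|\le C(\delta/\dd(x))^\beta .
\end{equation}
\end{proposition}

\begin{proof}
\emph{Step 1: the error equation.} We write $r$ for any function whose mean square is at most $C\delta$ on cells at distance more than $C\delta$ from $\partial\Omega$, and at most $C$ on the remaining cells. Such a function satisfies
\begin{equation}\label{r}
\|r\|_{L^2(\Omega)}^2\le C\delta,\qquad\sup_{R\ge\delta}R^{1/2}m_R(r;x)^2\le C\delta\,\dd(x)^{-1/2}.
\end{equation}
Indeed, the boundary cells contribute at most $C\delta/R$ to $m_R(r;x)^2$, and they contribute only if $R\ge c\,\dd(x)$.

Let $v=\partial_tu$, $v_1=\partial_tu_1$ and $\sigma=\A\partial_tF+b$. By \eqref{macro}, $\dv_y\sigma=0$ and $\int_\Omega\langle\sigma\rangle:\nabla\varphi=0$ for all $\varphi$. Apply Lemma~\ref{lem:glue} with $\psi_\xi=v_1(x_\xi,\cdot)$ and $\sigma_\xi=\sigma(x_\xi,\cdot)-\langle\sigma\rangle(x_\xi)$ for $\xi\in\Xi'_\delta$, and put $w=\cE(v+w_1)$. As $U$ and $\partial_tU$ are bounded in $X$,
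\[
\nabla w=\partial_tF_\delta+r,\qquad\sigma_\delta=\tau+\langle\sigma\rangle+r .
\]
The first relation is immediate in the wall. It extends to the holes by \eqref{ext}, because there $\partial_tF_\delta$ is the gradient of a harmonic function.

The Lipschitz continuity of the constitutive functions gives
\[
|\A^\delta-\A_\delta|+|b^\delta-b_\delta|+|\partial_t(z^\delta-z_\delta)|\le C|D^\delta|+r .
\]
Put $e=\partial_tu^\delta-w$. Then $e=\cE e$ and $\Lambda e=0$. Since $\partial_tF_\delta$ is bounded, \eqref{rate} yields
\begin{equation}\label{erroreq}
\int_\Omega(\A^\delta\nabla e+\rho):\nabla\varphi=0\quad\text{for all }\varphi,\qquad
|\rho|\le C|D^\delta|+r,\qquad|\partial_tD^\delta|\le|\nabla e|+C|D^\delta|+r,
\end{equation}
where $\rho=\A^\delta\nabla w+b^\delta-\tau-\langle\sigma\rangle$.

\emph{Step 2: the global estimate.} Test \eqref{erroreq} with $e$ and use (R3) and \eqref{ext}. This gives
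\[
\|\nabla e\|_{L^2}+\|\partial_tD^\delta\|_{L^2}\le C(\|D^\delta\|_{L^2}+\delta^{1/2}).
\]
As $D^\delta(0)=0$, Gronwall's inequality shows that all these norms are at most $C\delta^{1/2}$. Moreover $\|w-v\|_{L^2}\le C\delta$, and $\partial_tu^\delta$ and $v$ have mean zero. Poincar\'e's inequality and integration in time complete the proof of \eqref{L2}.

\emph{Step 3: the local estimate.} Fix $x$. For $L\ge1$, to be chosen below, put
\[
\cN(f)^2=\sup_{R\ge L\delta}R^{1/2}m_R(f;x)^2 .
\]
We apply Lemma~\ref{lem:decay} with $\mu=1/2$, after rescaling by $\delta$, at the scales $L\delta\le R\le R_1$. If $R_1$ is small, $\Omega$ is $\eta$-flat at these scales. The required local coercivity then follows from (R3), because $|\Lambda\varphi|^2\le CR^d\|\nabla\varphi\|^2_{L^2(\Omega^\delta)}$ for $\varphi$ supported in $B_R(x)$. Furthermore,
\[
m_R\big(\A^\delta-\A(t,x,\cdot/\delta);x\big)^2\le C\big(m_R(D^\delta;x)^2+R+\delta/R\big).
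\]
Hence there are $R_1$, $L_0$ and $\eta_1>0$, depending only on $K$, such that for $L\ge L_0$ the lemma applies at all these scales as long as
\begin{equation}\label{boot}
\cN(D^\delta(t))^2\le\eta_1(L\delta)^{1/2}.
\end{equation}
We take the supremum over $R$ in \eqref{decay}, and bound the scales above $\vartheta R_1$ by the $L^2$-norm. This gives $\cN(\nabla e)\le C(\cN(\rho)+\|\nabla e\|_{L^2})$. With \eqref{r}, \eqref{erroreq} and Step~2 we obtain
\[
\cN(\partial_tD^\delta)\le C\big(\cN(D^\delta)+\delta^{1/2}\dd(x)^{-1/4}\big).
\]
As long as \eqref{boot} holds, Gronwall's inequality therefore yields
\begin{equation}\label{Nbound}
\cN(D^\delta)^2+\cN(\partial_tD^\delta)^2\le C_*\delta\,\dd(x)^{-1/2}\le C_*\delta^{1/2},
\end{equation}
and $C_*$ does not depend on $L$. Choose $L\ge L_0$ with $\eta_1L^{1/2}\ge2C_*$, and then $\delta_0$ with $L\delta_0<\vartheta R_1$. Now \eqref{Nbound} improves \eqref{boot} by a factor of two. By continuity in time, both hold on all of $[0,T']$. Taking $R=L\delta$ in \eqref{Nbound} gives \eqref{local}.

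\emph{Step 4: the pointwise estimate.} Under (R1), estimate \eqref{holder} and Theorem~\ref{th:macro} bound $D^\delta$ and $\partial_tD^\delta$ in the rescaled piecewise $C^{1/2}$-norm on each complete cell. A function with such a bound and with supremum $s$ is at least $s/2$ on a fraction $cs^{2d}$ of the cell. Hence $s^{2d+2}\le C(\delta/\dd)^{1/2}$ by \eqref{local}, which is \eqref{pointwise}. On incomplete cells $\dd\le C\delta$, and \eqref{pointwise} follows from boundedness.
\end{proof}

\begin{lemma}\label{lem:limit}
Let $\delta_n\to0$, and let $U^{\delta_n}$ be $K$-regular on $[0,t_n]\subset[0,T]$, where $t_n\to t_\infty>0$. Let $\xi_n\in\Xi$ with $\delta_n\xi_n\to x_0\in\Om$, and put $U_n(t,y)=U^{\delta_n}(t,\delta_n(\xi_n+y))$.
\begin{enumerate}
\item[(i)] If $\delta_n\xi_n\in\Omega$ and $\dist(\delta_n\xi_n,\partial\Omega)/\delta_n\to\infty$, then $U_n$ converges to $U(\cdot,x_0,\cdot)$.
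\item[(ii)] If $(\delta_n,\xi_n)$ generates a boundary configuration, then \eqref{layer} has a $K$-regular solution $U^\HH$ on $[0,t_\infty]$, and $U_n$ converges to $U^\HH$.
\end{enumerate}
Convergence means that $U_n(s_n)$ and $\partial_tU_n(s_n)$ converge locally uniformly in $y$ to the corresponding values of the limit at time $s$, whenever $s_n\in[0,t_n]$ and $s_n\to s$.
\end{lemma}

In (ii) the domains are identified on bounded sets by diffeomorphisms that fix the holes and tend to the identity in $C^1$. Such maps exist because the holes keep a fixed distance from the rescaled boundary.

\begin{proof}
Part (i) follows from \eqref{pointwise} and the piecewise continuity of $U$ and $\partial_tU$.

For (ii), by \eqref{holder} and the Arzel\`a--Ascoli theorem a subsequence of $U_n$ converges locally uniformly to some $U^\HH$. The limit satisfies the equilibrium equation and the equation for $z$ in \eqref{layer}, as well as (R2). It also satisfies \eqref{S3}, by (R3), because for a rescaled test function the term $|\Lambda\varphi|^2$ has relative size $O(\delta_n^d)$. By \eqref{pointwise}, $U^\HH-U(\cdot,x_0,\cdot)$ decays with exponent $\beta$.

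Let $s_n\to s$. By \eqref{holder}, the sequence $\partial_tU_n(s_n)$ is precompact for local uniform convergence. Each limit point has the form $(\nabla v,G)$, where $v=\cE v$ solves the rate equation for $U^\HH(s)$ and $\nabla v-\partial_tF(s,x_0,\cdot)$ decays with exponent $\beta$. By Lemma~\ref{lem:unique} there is only one such limit point, which we call $V(s)$.

Since $\partial_tU_n(s_n)\to V(s)$ for all sequences $s_n\to s$, the function $V$ is continuous in $s$. Hence $U^\HH$ is $C^1$ in time with derivative $V$, and it satisfies (R1) and the decay condition in \eqref{layer}. Uniqueness of $U^\HH$ gives convergence of the whole sequence.
\end{proof}

The next lemma rules out instabilities whose wavelength lies between the size of a cell and the size of the organ. It is essential that its constant $c$ does not depend on $K$.

\begin{lemma}\label{lem:localise}
For $\lambda>0$ there is $c=c(\lambda)>0$ with the following property. For every $K$ there are $\ell$ and $\delta_0$ such that, if $\delta\le\delta_0$, if $U^\delta$ is $K$-regular on $[0,t]\subset[0,T]$, and if at time $t$
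\begin{equation}\label{locstab}
\int_\Omega\A^\delta\nabla\varphi:\nabla\varphi\ge\lambda\|\nabla\varphi\|^2_{L^2(\Omega^\delta)}
\quad\text{for all $\varphi$ supported in a ball of radius }\ell\delta,
\end{equation}
then $B^\delta(\varphi,\varphi)\ge c\|\nabla\varphi\|^2_{L^2(\Omega^\delta)}$ for all $\varphi\in H^1(\Omega)^d$ at that time.
\end{lemma}

\begin{proof}
We may assume that $\varphi=\cE\varphi$ and $\|\nabla\varphi\|_{L^2(\Omega^\delta)}=1$. In this proof $\|\cdot\|$ and $(\cdot,\cdot)$ refer to $L^2(\Omega)$, and constants without a subscript do not depend on $K$. We use a small parameter $\varepsilon$ and a large parameter $L$, and put $h=L\delta\le1$.

\emph{Step 1: the smooth part of $\varphi$.} Mollify $\A_\hm$ to obtain a smooth symmetric tensor $\tilde\A$ with $|\tilde\A-\A_\hm|\le\varepsilon$. Put $\tilde B(v,\zeta)=(\tilde\A\nabla v,\nabla\zeta)+\Lambda v:\Lambda\zeta$. By \eqref{S2}, $\tilde B(\zeta,\zeta)\ge c_0\|\nabla\zeta\|^2$ for small $\varepsilon$. Define $\varphi_0$ by
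\begin{equation}\label{resolvent}
\tilde B(\varphi_0,\zeta)=h^{-2}(\varphi-\varphi_0,\zeta)\qquad\text{for all }\zeta\in H^1(\Omega)^d .
\end{equation}
Testing with $\varphi_0-\varphi$, and then using the $H^2$-estimate \eqref{H2}, we get
\begin{equation}\label{phi0}
\|\nabla\varphi_0\|+h^{-1}\|\varphi-\varphi_0\|\le C,\qquad\|\nabla^2\varphi_0\|\le C_\varepsilon h^{-1}.
\end{equation}
The trace inequality on surfaces parallel to $\partial\Omega$ then gives
\begin{equation}\label{thin}
\int_{\{\dist(x,\partial\Omega)<s\}}|\nabla\varphi_0|^2\le Cs\|\nabla\varphi_0\|\,\|\nabla\varphi_0\|_{H^1}\le C_\varepsilon s/h .
\end{equation}

\emph{Step 2: adding the corrector.} For $\xi\in\Xi'_\delta$ let $H_\xi$ be the mean of $\nabla\varphi_0$ over $Y^\delta_\xi$, and put
\[
\psi_\xi=\chi(x_\xi,\cdot)H_\xi,\qquad\sigma_\xi=\A(x_\xi,\cdot)(H_\xi+\nabla\psi_\xi)-\A_\hm(x_\xi)H_\xi .
\]
Let $w_1$ and $\tau$ be given by Lemma~\ref{lem:glue}, and set $w=\varphi_0+w_1$. Then $\|\nabla w\|\le C\|\nabla\varphi_0\|$ and $\|w_1\|\le C\delta$. Let $g=H_\xi+\nabla\psi_\xi(\cdot/\delta)$ on the cells with $\xi\in\Xi_\delta'$, and $g=0$ elsewhere.

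By Poincar\'e's inequality and \eqref{phi0},
\[
\sum_{\xi\in\Xi'_\delta}\int_{Y^\delta_\xi}|\nabla\varphi_0-H_\xi|^2+\delta^d\!\!\sum_{\xi'\sim\xi,\ \xi,\xi'\in\Xi'_\delta}\!\!|H_{\xi'}-H_\xi|^2\le C\delta^2\|\nabla^2\varphi_0\|^2\le C_\varepsilon L^{-2}.
\]
By \eqref{thin}, the cells within distance $C\delta$ of $\partial\Omega$ carry at most $C_\varepsilon/L$ of $\|\nabla\varphi_0\|^2$. Together with Lemma~\ref{lem:glue} and \eqref{xreg}, these bounds give
\[
\|\nabla w-g\|+\|\A_\delta g-\tau-\tilde\A\nabla\varphi_0\|\le C\varepsilon+C_\varepsilon(L^{-1/2}+\delta^{1/2}).
\]
By \eqref{pointwise} we have $|\A^\delta-\A_\delta|\le C_K(\delta/\dd)^\beta$. We use \eqref{thin} where $\dd\le L^{1/2}\delta$, and this decay elsewhere. Since $|g|\le C|H_\xi|$ on $Y^\delta_\xi$, we find $\|(\A^\delta-\A_\delta)g\|\le C_{K,\varepsilon}L^{-\beta/2}$. Finally $\Lambda w=\Lambda\varphi_0$, so for all $\zeta$
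\begin{equation}\label{consist}
|B^\delta(w,\zeta)-\tilde B(\varphi_0,\zeta)|\le\omega\|\nabla\zeta\|,\qquad
\omega=C\varepsilon+C_{K,\varepsilon}(L^{-\beta/2}+\delta^{1/2}).
\end{equation}

\emph{Step 3: the remainder.} The function $\psi=\varphi-w$ satisfies $\|\psi\|\le Ch$. Take smooth functions $\zeta_j$, supported in balls of radius $\ell\delta$, with $\sum\zeta_j^2=1$ and $\sum|\nabla\zeta_j|^2\le C(\ell\delta)^{-2}$. As $\sum\zeta_j\nabla\zeta_j=0$, we have the IMS localisation formula
\[
\sum_j\A^\delta\nabla(\zeta_j\psi):\nabla(\zeta_j\psi)=\A^\delta\nabla\psi:\nabla\psi+\sum_j\A^\delta(\psi\otimes\nabla\zeta_j):(\psi\otimes\nabla\zeta_j).
\]
In the same way $\sum_j|\nabla(\zeta_j\psi)|^2\ge|\nabla\psi|^2$. Hence \eqref{locstab} gives
\[
B^\delta(\psi,\psi)\ge\lambda\|\nabla\psi\|^2_{L^2(\Omega^\delta)}-C_KL^2/\ell^2 .
\]

\emph{Step 4: conclusion.} By symmetry, $B^\delta(\varphi,\varphi)=B^\delta(w,2\varphi-w)+B^\delta(\psi,\psi)$. The choice \eqref{resolvent} makes the main cross term nonnegative:
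\[
\tilde B(\varphi_0,2\varphi-w)=\tilde B(\varphi_0,\varphi_0)+2h^{-2}\|\varphi-\varphi_0\|^2-h^{-2}(\varphi-\varphi_0,w_1)\ge c_0\|\nabla\varphi_0\|^2-C/L .
\]
With \eqref{consist} and Step~3 we arrive at
\[
B^\delta(\varphi,\varphi)\ge c_0\|\nabla\varphi_0\|^2+\lambda\|\nabla\psi\|_{L^2(\Omega^\delta)}^2-C\omega-C/L-C_KL^2/\ell^2 .
\]
Since $1\le C\|\nabla\varphi_0\|+\|\nabla\psi\|_{L^2(\Omega^\delta)}$, the first two terms sum to at least $2c$, where $c>0$ does not depend on $K$. We choose $\varepsilon$, $L$, $\ell$ and $\delta_0$, in this order, so that the error terms total at most $c$.
\end{proof}

\subsection{Rigorous derivation of macroscopic model}

\begin{theorem}\label{th:main}
Let Assumption~\ref{ass} hold. For $T>0$ the following statements are equivalent.
\begin{enumerate}
\item[(a)] There are $K$ and $\delta_0>0$ such that the microscopic problem \eqref{micro} has a $K$-regular solution on $[0,T]$ for every $\delta\le\delta_0$.
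\item[(b)] There is $K$ such that the two-scale problem \eqref{macro}, and the boundary-layer problem \eqref{layer} for every boundary configuration, have $K$-regular solutions on $[0,T]$.
\end{enumerate}
Both statements hold for all sufficiently small $T>0$.

Whenever they hold, these solutions are unique, and for $t\in[0,T]$ and small $\delta$
\begin{gather*}
\|u^\delta-u\|_{L^2(\Omega)}+\|U^\delta-U_\delta\|_{L^2(\Omega)}+\|\partial_t(U^\delta-U_\delta)\|_{L^2(\Omega)}\le C\delta^{1/2},\\
|U^\delta-U_\delta|+|\partial_t(U^\delta-U_\delta)|\le C\Big(\frac{\delta}{\delta+\dist(x,\partial\Omega)}\Big)^{\frac1{4(d+1)}}\quad\text{in }\Omega .
\end{gather*}
Along any sequence that generates a boundary configuration, the rescaled states and their rates converge locally uniformly to $U^\HH$ and $\partial_tU^\HH$.
\end{theorem}

\begin{proof}
\emph{Step 1: {\rm(a)} holds for a short time.} By Step~1 of the proof of Theorem~\ref{th:micro}, there are $\varepsilon_0\in(0,T_\hm)$ and $K_0$, independent of $\delta$, such that $|U^\delta|\le K_0$, (R2) and (R3) with constant $K_0$ hold as long as
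\[
t\le\varepsilon_0\qquad\text{and}\qquad\|U^\delta(t)-U_0\|_\delta\le\varepsilon_0 .
\]
On this time interval \eqref{local} applies, because it does not require a bound on the rates. It gives $\sup_xm_\delta(\partial_tF^\delta;x)\le C$ for small $\delta$. Then \eqref{sch1} gives $\|\partial_tU^\delta\|_\delta\le C_0$, with $C_0\ge1$ independent of $\delta$, and hence $\|U^\delta(t)-U_0\|_\delta\le C_0t$.

By continuity and the continuation statement in Theorem~\ref{th:micro}, the interval contains $[0,T_0]$, where $T_0=\varepsilon_0/(2C_0)$. After enlarging $K_0$, the solution is $K_0$-regular on $[0,T_0]$ for all small $\delta$.

\emph{Step 2: {\rm(a)} implies {\rm(b)}.} We first show that $T<T_\hm$. Suppose not, and fix $t<T_\hm$. By \eqref{pointwise}, $D^\delta(t)$ and $\partial_tD^\delta(t)$ tend to zero locally uniformly in $\Omega$. Hence the two-scale solution inherits (R1) and (R2) with constant $K$.

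Insert $\varphi(\cdot/\delta-\xi_\delta)$ in (R3), where $\varphi\in C_c^\infty(\R^d)^d$ and $\delta\xi_\delta\to x\in\Omega$. In the limit we obtain \eqref{S1} with constant $K$ at $x$, and by continuity on $\Om$.

For $\varphi\in C^\infty(\Om)^d$, insert $\varphi+w_1$ in (R3), where $w_1$ is given by Lemma~\ref{lem:glue} with $\psi_\xi=\chi(x_\xi,\cdot)\nabla\varphi(x_\xi)$. Its gradient differs from $(\nabla\varphi+\nabla_y\chi\nabla\varphi)_\delta$ by $o(1)$ in $L^2$, and $\A^\delta-\A_\delta\to0$ boundedly almost everywhere. In the limit,
\[
\int_\Omega\A_\hm\nabla\varphi:\nabla\varphi+|\Lambda\varphi|^2\ge\frac1K\int_\Omega\int_{Y_w}|\nabla\varphi+\nabla_y\chi\nabla\varphi|^2\ge\frac1{CK}\|\nabla\varphi\|^2_{L^2(\Omega)},
\]
where $C$ is the geometric constant in \eqref{mean}. So the two-scale solution is regular on $[0,T_\hm)$ with a single constant. This contradicts Theorem~\ref{th:macro}, and therefore $T<T_\hm$.

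Lemma~\ref{lem:limit}(ii), with $t_n=T$, now provides a $K$-regular solution on $[0,T]$ for every boundary configuration. This proves (b).

\emph{Step 3: {\rm(b)} implies {\rm(a)}.} Let $K_1$ be the constant in (b); in particular $T<T_\hm$. Let $c$ be given by Lemma~\ref{lem:localise} for $\lambda=1/(2K_1)$, and set
\[
K=4\max\{K_0,K_1,1/c\}.
\]
Let $\ell$ be the radius that the lemma provides for this $K$.

Suppose that (a) fails with this $K$. Then there are $\delta_n\to0$ for which the largest interval of $K$-regularity is $[0,t_n]$ with $t_n<T$. By Step~1, $t_n\ge T_0$. By Theorem~\ref{th:micro} the solution extends beyond $t_n$. The best constants in (R1)--(R3) are continuous in time, so at time $t_n$ one of these conditions fails with constant $K/2$. We may assume that $t_n\to t_\infty$.

We claim that, for large $n$, at time $t_n$ conditions (R1) and (R2) hold with constant $2K_1$, and \eqref{locstab} holds. If not, choose along a subsequence a point where (R1) or (R2) is violated, or a point of $\Om$ in a ball where \eqref{locstab} is violated. Let $\xi_n$ be the index of the cell containing this point. After passing to a further subsequence, one of the two cases of Lemma~\ref{lem:limit} occurs.

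In case (i) the limit is the two-scale solution at a point $x_0$. In case (ii) it is a regular boundary-layer solution, and by Lemma~\ref{lem:unique} it coincides with the one provided by (b). In both cases the limit is $K_1$-regular. The locally uniform convergence of $U_n(t_n)$ and $\partial_tU_n(t_n)$ then excludes a violation of (R1) or (R2) with constant $2K_1$.

A function $\varphi_n$ that violates \eqref{locstab} can be replaced by $\cE\varphi_n$. After rescaling, these functions are supported in a fixed ball. By the convergence of the coefficients and of the domains, and by \eqref{ext}, both sides of \eqref{locstab} differ from the corresponding limit forms, evaluated at the same functions, by $o(1)$ times the integral of $|\nabla\varphi_n|^2$ over the wall. The limit form satisfies \eqref{S1} or \eqref{S3} with constant $K_1$. This is a contradiction, and the claim follows.

Lemma~\ref{lem:localise} now gives (R3) at time $t_n$ with constant $1/c$. Thus all three conditions hold at $t_n$ with constant $K/2$, contrary to the choice of $t_n$. This proves (a).

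\emph{Step 4: the remaining assertions.} Uniqueness was proved in Theorems~\ref{th:micro} and~\ref{th:macro} and in Lemma~\ref{lem:unique}. The estimates are those of Proposition~\ref{prop:error}, and the last assertion is Lemma~\ref{lem:limit}(ii).
\end{proof}

\begin{remark}
(i) Let $T_\delta(K)$ be the supremum of the times up to which $U^\delta$ is $K$-regular. Let $T_*$ be the supremum of the $T$ for which (b) holds. The theorem gives
\[
\lim_{K\to\infty}\ \liminf_{\delta\to0}\,T_\delta(K)=T_*,\qquad 0<T_*\le T_\hm .
\]
Thus the uniform lifespan of the cellular model is determined by problems that do not contain $\delta$.

(ii) By \eqref{piola}, the left side of \eqref{S1} equals $\int_{Y_w+\Xi}(\A+PD\!\cof(F))\nabla\varphi:\nabla\varphi$. So \eqref{S1} holds whenever $\A+PD\!\cof(F)$ is uniformly positive definite in the wall. For a skew matrix $Q$, \eqref{frame} shows that the value of this form at $QF$ is $\det F\,(\Sigma_{\rm c}+PI):Q^TQ$, where $\Sigma_{\rm c}$ is the Cauchy stress. Turgor and wall tension therefore stiffen the rotational directions, in which a relaxed wall has no stiffness. In \cite{NS1} a multiple of the determinant is added as a device to gain convexity. Here the pressure supplies it.
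\end{remark}

\section{Conclusions}

Starting from a pointwise growth law in the cell wall, we have derived the rheology \eqref{law} of a turgid tissue at finite strain, and determined the time interval on which it describes uniformly stable cellular solutions. Three stability conditions decide the matter: \eqref{S1} for the periodic cells, \eqref{S2} for the organ as a whole, and \eqref{S3} for the cells at its surface. If the limit problems satisfy them uniformly, and their states remain nondegenerate with bounded rates, then no other mode of failure occurs for small cells. The bounds on the microscopic strain are a consequence of the theorem and need not be assumed.

The internal variable of the tissue model is the whole field $z(t,x,\cdot)$ on the wall, whereas the cell-averaged laws of \cite{BKP} lead to one growth tensor per macroscopic point. Those averaged laws are not covered here. We have also assumed a periodic reference geometry with smooth cell interiors and a prescribed turgor, we have ignored self-contact, and we make no claim about the evolution after a loss of stability. Disordered cell arrangements, water transport between cells and post-buckling growth are the natural next problems.

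\appendix

\section{Standard results used in the proofs}

\subsection*{Extension}
There is a linear extension operator $\Pi:H^1(Y_w)^d\to H^1(Y)^d$ such that
\begin{equation}\label{osy}
\|\sym\nabla\Pi\varphi\|_{L^2(Y)}\le C\|\sym\nabla\varphi\|_{L^2(Y_w)},
\end{equation}
see \cite[Ch.~I, Lemma~4.1]{OSY}. The inequality is invariant under dilation, and we apply it cell by cell.

\subsection*{Regularity for coercive conormal problems}
Let $\cD\cap B_1$ be either $B_1$ or the part of $B_1$ below a graph with $C^2$-norm at most $M$. Suppose that $\|\A\|_{C^{1/2}(\cD\cap B_1)}\le M$ and that, for all $\varphi\in C^\infty_c(B_1)^d$,
\[
\int_\cD\A\nabla\varphi:\nabla\varphi\ge M^{-1}\int_\cD|\nabla\varphi|^2,\qquad\int_\cD(\A\nabla v+f):\nabla\varphi=0,
\]
where $v\in H^1(\cD\cap B_1)^d$ and $f\in C^{1/2}$. Then
\begin{equation}\label{schauder}
\|\nabla v\|_{C^{1/2}(\cD\cap B_{1/2})}\le C(M)\big(\|\nabla v\|_{L^2(\cD\cap B_1)}+\|f\|_{C^{1/2}(\cD\cap B_1)}\big).
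\end{equation}
See \cite{ADN} and \cite[Ch.~6]{Morrey}. Coercivity implies strong ellipticity and the complementing condition \cite{SS}.

Suppose next that $\A$ is smooth on $\Om$ and satisfies a G\aa rding inequality on $H^1(\Omega)^d$. If $v\in H^1(\Omega)^d$ solves $-\dv\A\nabla v=f$ in $\Omega$ and $(\A\nabla v)N=g$ on $\partial\Omega$ in the weak sense, then
\begin{equation}\label{H2}
\|\nabla^2v\|_{L^2(\Omega)}\le C\big(\|f\|_{L^2(\Omega)}+\|g\|_{H^{1/2}(\partial\Omega)}+\|\nabla v\|_{L^2(\Omega)}\big),
\end{equation}
see \cite[Thm.~4.18]{McLean}. For \eqref{resolvent} we use this with $g=-(\Lambda\varphi_0)N$.

\subsection*{Picard iteration with two norms}

\begin{lemma}\label{lem:picard}
Let $X_1\subset X_0$ be continuously embedded Banach spaces such that closed balls of $X_1$ are closed in $X_0$. Let $\mathcal B$ be the closed ball of $X_1$ with centre $U_*$ and radius $r$. Suppose that $\mathcal V:[t_0,t_0+r]\times\mathcal B\to X_1$ is bounded by $M\ge1$ in $X_1$, and is Lipschitz in $(t,U)$ for the norm of $X_0$. Then the problem $\partial_tU=\mathcal V(t,U)$, $U(t_0)=U_*$, has a solution on $[t_0,t_0+r/M]$ with values in $\mathcal B$ that is $C^1$ in $X_0$.
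\end{lemma}

\begin{proof}
Closed balls of $X_1$ are convex and closed in $X_0$, so they contain the $X_0$-averages of their elements. Hence the Picard iterates take values in $\mathcal B$. They converge uniformly in $X_0$ by the usual argument.
\end{proof}

\end{document}
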